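\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SSE}{SSE}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cyc}{N^{cyc}}
\newcommand{\units}{\Lambda^{\times}_{>0}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Con}[Thm]{Construction}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

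\title{The stable homology of automorphism groups of full shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the homology of the automorphism groups of full shifts, stabilised along the maps $\varphi\mapsto\varphi\times\id$ which enlarge the alphabet. If all alphabets are allowed, we prove that the inert automorphisms form an acyclic group. The stable integral homology is then an exterior algebra with one generator for each prime. If only some primes are allowed in the size of the alphabet, the same holds rationally, and for every other prime $p$ the first $p$-torsion occurs in degree $2p-3$. The proof rests on a result about Wagoner's space of strong shift equivalences. Over the non-negative part of $\Z[1/n]$ or of any subfield of $\R$, its component at a full shift is aspherical, with the positive units as fundamental group.
\end{abstract}

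\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main goal}

The automorphisms of the full shift on $N$ letters, also known as reversible cellular automata, form a countable group $\Aut(\sigma_N)$. It has been studied since the work of Hedlund \cite{Hed69}, and for $N\geq 2$ it contains all finite groups as well as non-abelian free groups \cite{BLR88}. Its basic invariant is the \emph{dimension representation}
$$
\dim:\Aut(\sigma_N)\rightarrow\Z[1/N]^{\times}_{>0},
$$
a surjection which measures the net flow of information \cite{BLR88}\cite{Kar96}. The elements of its kernel $I(N)$ are called \emph{inert}. Wagoner built a classifying space for $\Aut(\sigma_N)$ from factorisations of zero-one matrices \cite{Wag90a}, but its homology has not been computed. Already the generation of $I(N)$ by elements of finite order is a long-standing question \cite[\S22]{Boy08}.

Wagoner's construction yields a space $\SSE(\Lambda)$ of strong shift equivalences for every semiring $\Lambda$. He compared it with an aspherical space of shift equivalences, and proved that the two agree if $\Lambda$ is a principal ideal domain \cite{Wag90b}. For non-negative matrices, the same comparison is a homotopical form of Williams' problem \cite{Wil73}\cite{Wag99}. Over $\Z_+$ it fails in general, both on path components \cite{KR99} and on fundamental groups \cite{KRW92}. Over the non-negative part $\Lambda_+$ of a dense subring $\Lambda\subseteq\R$, the closest earlier result is due to Boyle, Kim and Roush \cite{BKR13} and extends work of Kim and Roush. It says that positive matrices with a single non-zero eigenvalue which are connected in $\SSE(\Lambda)$ are connected in $\SSE(\Lambda_+)$. We know of no earlier computation of the homotopy groups of these components.

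In this paper we determine their homotopy type, and deduce the stable homology of the groups $\Aut(\sigma_N)$. Fix integers $n_1,n_2,\ldots\geq 2$ such that each prime dividing one of them divides infinitely many. Put $N_j=n_1\cdots n_j$ and $\Lambda=\Z[1/n_1,1/n_2,\ldots]$. The homomorphisms $\varphi\mapsto\varphi\times\id$ preserve the dimension representation, and we set
$$
G_\Lambda=\colim_j\Aut(\sigma_{N_j})\quad\text{and}\quad I_\Lambda=\colim_j I(N_j).
$$
The quotient $G_\Lambda/I_\Lambda=\units$ is free abelian on the primes which are invertible in $\Lambda$. The main examples are $\Lambda=\Z[1/n]$ and $\Lambda=\Q$.

\begin{ThmA}
Let $p$ be a prime.
\begin{enumerate}[1.]
\item If $p$ is invertible in $\Lambda$, then $H_k(I_\Lambda;\Z_{(p)})=0$ for all $k>0$.
\item Otherwise $H_k(I_\Lambda;\Z_{(p)})=0$ for $0<k<2p-3$, and $H_{2p-3}(I_\Lambda;\Z_{(p)})$ is an $\F_p$-vector space of countably infinite dimension.
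\end{enumerate}
In particular, $H_*(G_\Lambda;\Q)\simeq\bigwedge^*(\units\otimes\Q)$. Moreover, the group $I_\Q$ is acyclic and $H_*(G_\Q;\Z)\simeq\bigwedge^*\Q^\times_{>0}$.
\end{ThmA}

\begin{ThmB}
Let $\Lambda\subseteq\R$ be a principal ideal domain in which some integer $n\geq2$ is invertible, and let $\lambda\in\units$. The component of the $1\times1$ matrix $(\lambda)$ in $\SSE(\Lambda_+)$ is a $K(\units,1)$.
\end{ThmB}

So at these matrices, strong shift equivalence over $\Lambda_+$ has the homotopy type predicted by shift equivalence, in every degree.

Theorem A is a stable result only. We do not determine the homology of $\Aut(\sigma_N)$ for a fixed $N$, and we prove no homological stability: the alphabet that we need in order to kill a class depends on that class. Our stabilisation also differs from that of Hartman, Kra and Schmieding \cite{HKS22}, who pass to powers of the shift. Here all automorphisms commute with the shift itself, so the argument has to deal with short periodic orbits.

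\subsection{Ancillas and periodic orbits}

Let us explain the proof of Theorem B. Take $\lambda=1$. A matrix in the relevant component has the form $A=P+\bar A$, where $P$ is a strictly positive idempotent of rank one and $\bar A$ is nilpotent. If negative entries are allowed, a sphere of such matrices is easily contracted by filtering the nilpotent part. This contraction becomes non-negative once $\bar A$ is replaced by $\varepsilon\bar A$ for a small $\varepsilon>0$. The same rescaling towards $P$ is used in the path methods of Kim and Roush \cite{BKR13}. The difficulty is to relate the rescaled sphere to the original one, whose matrices may have many zero entries.

To do this we multiply by an auxiliary full shift on $N$ letters, with each letter given weight $1/N$. We call it an \emph{ancilla}. Every subshift $Y$ of the ancilla defines an operation $\Psi_Y$, which keeps the nilpotent part while the ancilla stays in $Y$ and erases it when the ancilla leaves $Y$. We establish three facts.
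\begin{itemize}
\item By Krieger's marker lemma \cite{Kri82}, the identity is homotopic, on a given sphere, to $\Psi_Y$ for a finite set $Y$ of periodic points. Their periods are bounded independently of $N$.
\item On homotopy groups, $\Psi_Y$ is a sum of contributions from the separate orbits in $Y$.
\item Each orbit carries a weight of only $1/N$ per step. For large $N$, its contribution is therefore killed by the rescaling argument.
\end{itemize}
The operations $\Psi_Y$ are non-negative analogues of the action of Witt vectors on Nil groups \cite{Wei81}. The idea of cutting inert automorphisms into local pieces appears, for single automorphisms, in \cite{Wag90c}, \cite{BK93} and \cite{Kar96}.

\subsection{Overview of the paper}

In Section \ref{sec:cyclic} we describe Wagoner's space as a cyclic nerve, pass to a covering space, and contract the version with arbitrary signs. Section \ref{sec:ancilla} introduces the operations $\Psi_Y$. In Section \ref{sec:contract} we prove the three facts above and deduce Theorem B. Finally, in Section \ref{sec:homology} we return from matrices to graphs. The difference between the two is measured by symmetric groups, which account for the torsion in Theorem A.

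\subsection{Notations and conventions}

\begin{enumerate}[1.]
\item In Sections \ref{sec:cyclic}--\ref{sec:contract}, $\Lambda$ is a ring as in Theorem B. It has arbitrarily small positive units. In Section \ref{sec:homology}, $\Lambda$ is as in Theorem A.
\item Matrices act on row vectors, and we compose morphisms from left to right. Inequalities between matrices are entrywise. A matrix is \emph{non-degenerate} if it has no zero row and no zero column. As in \cite{Epp19}, we build Wagoner's spaces from non-degenerate matrices.
\item Graphs are finite and directed, and may have multiple edges. A graph $\Gamma$ has an adjacency matrix $A_\Gamma$ and an edge shift $X_\Gamma$. It is \emph{essential} if $A_\Gamma$ is non-degenerate. Our reference for symbolic dynamics is \cite{LM95}.
\item We do not distinguish a simplicial set from its realisation. A \emph{complex} is a finite ordered simplicial complex. A \emph{grading} of a complex $K$ is a simplicial map $a:K\rightarrow\Delta^D$, for some $D$, which is injective on every simplex. Barycentric subdivisions are graded by dimension.
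\item We use simplicial approximation in the form given by Kan \cite{Kan57}. A map from a complex to a simplicial set becomes simplicial, up to homotopy, after iterated subdivision. A null-homotopic simplicial map extends over a subdivided cone after composition with iterated last vertex maps.
\end{enumerate}

\section{Cyclic nerves of matrices}\label{sec:cyclic}

We first recall a description of the cyclic nerve in terms of a real time variable. It will allow us to write down homotopies by changing the speed at which time passes. We then introduce the two spaces $\cN_+\subseteq\cN$ on which the proof of Theorem B takes place.

\subsection{Periodic systems}

\begin{Def}
The \emph{cyclic nerve} $\cyc(\mathcal C)$ of a small category $\mathcal C$ has as $m$-simplices the diagrams
$$
V_0\xrightarrow{R_1}V_1\rightarrow\cdots\xrightarrow{R_m}V_m\xrightarrow{S}V_0,
$$
which we write as $(R_1,\ldots,R_m;S)$. The $i$th face deletes $V_i$ and composes the two adjacent morphisms. The degeneracies insert identities.
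\end{Def}

Thus the vertices are endomorphisms, and $(R;S)$ is an edge from $RS$ to $SR$. For the category of non-degenerate matrices over $\Lambda_+$ or $\Z_+$, the cyclic nerve is Wagoner's space $\SSE(\Lambda_+)$ or $\SSE(\Z_+)$. His triangle identities say precisely that all edges of a simplex are obtained as composites in such a diagram.

Consider a point of a simplex, with barycentric coordinates $(x_0,\ldots,x_m)$. Divide $[0,1)$ into consecutive half-open intervals of lengths $x_0,\ldots,x_m$, place $V_i$ on the $i$th interval, and repeat with period one. We obtain objects $V(\tau)$ for $\tau\in\R$ and morphisms $V(\tau,\tau')$ for $\tau\leq\tau'$. They form a periodic and piecewise constant functor $(\R,\leq)\rightarrow\mathcal C$, which we call a \emph{periodic system}. The points of $\cyc(\mathcal C)$ correspond bijectively to periodic systems; compare \cite{Dri04}.

\begin{Rem}\label{rem:continuity}
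Some homotopies below are given by formulas for periodic systems. Each formula builds a new system, on $[0,1)$, by evaluating a given system $V$ at finitely many affine functions of time. These functions have positive slope and depend continuously on a parameter. Such a formula is always continuous.

Indeed, let $V$ range over a closed simplex. The times at which one of the affine functions meets a division point of $V$ depend continuously on $V$ and the parameter, and only finitely many of them ever lie in $[0,1]$. Consider a set on which the relative order of these times and of $0$ and $1$ is constant. There the formula yields a single simplex, whose barycentric coordinates are the differences of consecutive times. On the closure of the set some coordinates vanish, and the formula yields the corresponding face. There are finitely many such sets.
\end{Rem}

\subsection{Pointed matrices}

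\begin{Def}
Let $\cP$ be the following category. An object is a triple $(r,v,w)$, where $v$ is a row vector and $w$ a column vector in $\Lambda^r$, both strictly positive, with $vw=1$. A morphism $(r,v,w)\rightarrow(r',v',w')$ is an $r\times r'$ matrix $R$ over $\Lambda$ such that
$$
vR=v'\quad\text{and}\quad Rw'=w.
$$
We write $\cP_+$ for the subcategory of non-negative matrices.
\end{Def}

The object $*=(1,1,1)$ is a zero object of $\cP$. The zero morphism from $(r,v,w)$ to $(r',v',w')$ is the strictly positive matrix $wv'$. We denote all these zero morphisms by $P$, and put $\bar R=R-P$. For composable morphisms we have
\begin{equation}\label{eq:reduced}
P\bar R=0,\qquad \bar RP=0,\qquad \overline{RR'}=\bar R\bar R'.
\end{equation}

\begin{Def}
A periodic system in $\cP$ is \emph{nilpotent of order $L$} if $V(\tau,\tau')=P$ whenever $\tau'-\tau\geq L$. The systems which are nilpotent of some order form unions of components
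$$
\cN\subseteq\cyc(\cP)\quad\text{and}\quad\cN_+\subseteq\cyc(\cP_+).
$$
We take the identity of $*$ as base point, and denote it by $*$ as well.
\end{Def}

On a finite simplicial subset of $\cN$, a single integer $L\geq1$ serves for all points.

\begin{Prop}\label{prop:covering}
The component of $*$ in $\cN_+$ is a principal $\units$-covering of the component of $(1)$ in $\SSE(\Lambda_+)$.
\end{Prop}
\begin{proof}
Morphisms of $\cP_+$ are non-degenerate, so forgetting $v$ and $w$ gives a map $\cN_+\rightarrow\SSE(\Lambda_+)$. Let $A$ be a vertex in the component of $(1)$. Strong shift equivalence preserves the non-zero eigenvalues and their multiplicities. Hence the large powers of $A$ are all equal to one idempotent of rank one.

Each strongly connected component of the graph of $A$ which contains a cycle contributes a positive eigenvalue, so there is only one such component. As $A$ is non-degenerate, it is irreducible. It is primitive because $1$ is its only eigenvalue of modulus one. The idempotent is therefore strictly positive. Since $\Lambda$ is a principal ideal domain, it equals $wv$ for an object $(r,v,w)$ of $\cP$. The other choices are the pairs $(uv,u^{-1}w)$ with $u\in\units$.

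Given a simplex $(R_1,\ldots,R_m;S)$, a choice $(v_0,w_0)$ at its first vertex extends uniquely, by
$$
v_i=v_0R_1\cdots R_i\quad\text{and}\quad w_i=R_{i+1}\cdots R_mSw_0.
$$
So we have a principal covering over the component of $(1)$. Its total space is connected, as the edge $(u\cdot1;u^{-1}A)$ joins the choices $(v,w)$ and $(uv,u^{-1}w)$.
\end{proof}

The next statement is a special case of Wagoner's theorem on principal ideal domains \cite{Wag90b}. We include a direct proof.

\begin{Prop}\label{prop:signed}
The space $\cN$ is contractible.
\end{Prop}
\begin{proof}
Let $\mathcal M$ be the category of submodules of the modules $\Lambda^r$, with all linear maps between them. We have $\Lambda^r=\Lambda v\oplus\ker w$, so the functor
$$
\cP\rightarrow\mathcal M:(r,v,w)\mapsto\ker w
$$
is fully faithful. It is essentially surjective, because all objects of $\mathcal M$ are free and $\cP$ has objects of every size $r\geq1$. An equivalence of categories induces a homotopy equivalence of cyclic nerves. As $P$ is sent to $0$, the space $\cN$ corresponds to the periodic systems in $\mathcal M$ whose long transition maps vanish.

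On a finite simplicial subset of such systems, choose $L$ such that $V(\tau-L,\tau)=0$ throughout. Then
$$
V_s(\tau)=\operatorname{im}V(\tau-s,\tau)\subseteq V(\tau)\qquad(0\leq s\leq L)
$$
is a homotopy by Remark \ref{rem:continuity}. It ends in the cyclic nerve of the full subcategory of zero modules, which is contractible.
\end{proof}

\section{Ancillas}\label{sec:ancilla}

In this section we associate a self-map $\Psi_Y$ of $\cN_+$ to a subshift of finite type $Y$ of a full shift. We first define it for a pair of matrices, and then show that the presentation of $Y$ does not matter up to homotopy.

\subsection{Operations from pairs of matrices}

\begin{Con}\label{con:pairing}
Let $\cQ$ be the category with the same objects as $\cP$, whose morphisms are the pairs $(W,W')$ with $W$ in $\cP_+$ and $W'$ a matrix over $\Lambda$ satisfying $0\leq W'\leq W$. Pairs are composed componentwise. We define a functor
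$$
\odot:\cQ\times\cP\rightarrow\cP
$$
by the tensor product on objects, and on morphisms by
\begin{equation}\label{eq:pairing}
(W,W')\odot R=W\otimes P+W'\otimes\bar R=(W-W')\otimes P+W'\otimes R.
\end{equation}
The first expression and \eqref{eq:reduced} show that this is a functor. The second shows that it sends $\cQ\times\cP_+$ to $\cP_+$.

Let $\cN_\cQ\subseteq\cyc(\cQ)$ consist of the systems whose first component is nilpotent. Since $\cyc$ preserves products, we obtain maps
$$
\odot:\cN_\cQ\times\cN\rightarrow\cN\quad\text{and}\quad\odot:\cN_\cQ\times\cN_+\rightarrow\cN_+.
$$
In particular, a vertex $(W,W')$ of $\cN_\cQ$ defines a map $\Psi_{W,W'}:\cN_+\rightarrow\cN_+$, namely
$$
\Psi_{W,W'}(R_1,\ldots,R_m;S)=(1\otimes R_1,\ldots,1\otimes R_m;\,W\otimes P+W'\otimes\bar S).
$$
Vertices in the same component give homotopic maps, and $\Psi_{1,1}$ is the identity.
\end{Con}

\subsection{Operations from subshifts}

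\begin{Def}
Let $N\geq2$ be an integer which is invertible in $\Lambda$. An \emph{$N$-ancilla} is an essential graph $\Gamma$ together with a conjugacy from $X_\Gamma$ to the full $N$-shift. A set of edges $\Gamma'\subseteq\Gamma$ then \emph{presents} the subshift $X_{\Gamma'}$ of the full shift.
\end{Def}

By Williams' theorem \cite[Theorem 7.2.7]{LM95}, the matrix $A_\Gamma/N$ lies in the component of $(1)$ in $\SSE(\Lambda_+)$. Choosing $v$ and $w$ as in Proposition \ref{prop:covering}, we obtain a vertex $(A_\Gamma/N,A_{\Gamma'}/N)$ of $\cN_\cQ$.

\begin{Lem}\label{lem:independent}
The component of $(A_\Gamma/N,A_{\Gamma'}/N)$ in $\cN_\cQ$ depends only on $N$ and on the subshift presented by $\Gamma'$.
\end{Lem}
\begin{proof}
Different choices of $(v,w)$ are joined by scalar edges, as in Proposition \ref{prop:covering}.

Let $\tilde\Gamma$ be an out-splitting of $\Gamma$. Then $A_\Gamma=DE$ and $A_{\tilde\Gamma}=ED$, where $D$ is the division matrix and $E$ the edge matrix \cite[\S2.4]{LM95}. Let $E'\leq E$ count only the edges of $\Gamma'$, and let $\tilde\Gamma'$ consist of their copies in $\tilde\Gamma$. Then $\tilde\Gamma'$ presents the same subshift as $\Gamma'$, and we have $A_{\Gamma'}=DE'$ and $A_{\tilde\Gamma'}=E'D$. So the edge
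$$
\big((D,D);(E/N,E'/N)\big)
$$
joins the two vertices of $\cN_\cQ$. In-splittings are treated by transposing.

By the proof of the decomposition theorem \cite[Theorem 7.1.2 and Lemma 7.1.3]{LM95}, any two $N$-ancillas have isomorphic iterated splittings. The isomorphism respects the conjugacies to the full shift up to a power of the shift. We may thus assume that two sets of edges in the same graph $\Gamma$ have the same bi-infinite paths.

It remains to see that we can delete the edges of $\Gamma'$ which lie on no bi-infinite path in $\Gamma'$. Write $(W,W')$ for our vertex. Let $\pi$ be the diagonal projection onto the vertices which have an incoming edge in $\Gamma'$. Then $W'\pi=W'$, so the edge $((1,\pi);(W,W'))$ joins $(W,\pi W')$ to $(W,W')$. This deletes the edges without a predecessor. The edges without a successor are deleted in the same way, and we repeat these steps until none are left.
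\end{proof}

\begin{Def}
For the subshift $Y$ presented by $\Gamma'$, we write $\Psi_Y:\cN_+\rightarrow\cN_+$ for the map associated to $(A_\Gamma/N,A_{\Gamma'}/N)$. It is well defined up to homotopy.
\end{Def}

\begin{Rem}\label{rem:full}
The full shift itself is presented by one vertex with $N$ loops, which gives the pair $(1,1)$. Its operation is therefore homotopic to the identity.
\end{Rem}

\section{Contracting the non-negative cyclic nerve}\label{sec:contract}

We now prove the three properties of the operations $\Psi_Y$ announced in the introduction. In \S\ref{subsec:proofB} we combine them to prove Theorem B. Homotopies in this section need not preserve base points.

\subsection{Cutting at markers}

\begin{Prop}\label{prop:cut}
Let $Z\subseteq\cN_+$ be a finite simplicial subset whose points are nilpotent of order $L$. For every integer $N\geq2$ invertible in $\Lambda$, there is a union $Y$ of periodic orbits of the full $N$-shift, of periods at most $2L$, such that the inclusion $Z\rightarrow\cN_+$ is homotopic to $\Psi_Y|_Z$.
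\end{Prop}
\begin{proof}
Write $\sigma$ for the shift. The marker lemma \cite[Lemma 10.1.8]{LM95} provides a clopen set $F$ with the following properties.
\begin{itemize}
\item The sets $F,\sigma F,\ldots,\sigma^{2L}F$ are pairwise disjoint.
\item If $\sigma^i\xi\notin F$ for all $|i|\leq 2L$, then the word $\xi_{[-2L-1,2L+1]}$ has a period of at most $2L$.
\end{itemize}
Let $Y$ be the set of points whose orbit avoids $F$. For such a point, consecutive words of this length have the same least period, by the Fine--Wilf theorem. Thus $Y$ consists of periodic points of period at most $2L$.

Put $\theta(\xi)=2L-j$ if $\xi\in\sigma^jF$ with $0\leq j\leq2L$, and $\theta(\xi)=0$ otherwise. This function is locally constant. Hence there is a higher block presentation $\Gamma$ of the full shift in which $\theta$ is a function of the current vertex. Call an edge $x\rightarrow x'$ of $\Gamma$ a \emph{cut} if $\theta(x')=2L$. For a cut we have $\theta(x)=0$, and for any other edge we have
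$$
\theta(x')=\max(\theta(x)-1,0).
$$
The set $\Gamma'$ of edges which are not cuts presents $Y$. Put $W=A_\Gamma/N$ and $W'=A_{\Gamma'}/N$.

We now slow down time after each marker, and make up for the delay at the next one. For a vertex $x$ and $0\leq s\leq1$, define
$$
h^s_x(\tau)=\tau+\frac s2\max\big(\theta(x)-(\tau-\lfloor\tau\rfloor),0\big).
$$
This function commutes with integer translations. Between consecutive integers it is affine, with slope at least $1/2$. For an edge $x\rightarrow x'$ and an integer $j$, we have
$$
h^s_{x'}(j)-\lim_{\tau\uparrow j}h^s_x(\tau)=
\begin{cases}
sL&\text{if the edge is a cut,}\\
0&\text{otherwise.}
\end{cases}
$$
Let $\tau\leq\tau'$ and $e=\lfloor\tau'\rfloor-\lfloor\tau\rfloor$, and suppose there is a path of length $e$ from $x$ to $x'$. It follows that $h^s_x(\tau)\leq h^s_{x'}(\tau')$. If the path contains a cut, the difference is at least $sL$.

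Let $U$ be either $W$ or $W'$. For $V\in Z$, we define a periodic system $\Psi^s_U(V)$. Its object at time $\tau$ is
$$
\bigoplus_{x}V(h^s_x(\tau)),
$$
where the vectors $v$ and $w$ of the summand at $x$ are multiplied by the $x$-entries of those chosen for $W$. The $(x,x')$-block of its transition map from $\tau$ to $\tau'$ is
$$
(W^e)_{xx'}\,P+(U^e)_{xx'}\,\overline{V\big(h^s_x(\tau),h^s_{x'}(\tau')\big)}.
$$
The second term is omitted when $(U^e)_{xx'}=0$, and it is defined otherwise by the previous paragraph. As in Construction \ref{con:pairing}, this is a nilpotent periodic system in $\cP_+$. It depends continuously on $(V,s)$ by Remark \ref{rem:continuity}, and $\Psi^0_U=\Psi_{W,U}$.

The matrix $W^e-(W')^e$ is supported on pairs $(x,x')$ joined by a path of length $e$ containing a cut. For such a pair and $s=1$, the transition map of $V$ in the formula above spans a time of at least $L$. It thus equals $P$, and the second term vanishes. Hence $\Psi^1_W=\Psi^1_{W'}$. Together with Remark \ref{rem:full}, we obtain homotopies on $Z$:
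\[
\id\simeq\Psi^0_W\simeq\Psi^1_W=\Psi^1_{W'}\simeq\Psi^0_{W'}=\Psi_Y.\qedhere
\]
\end{proof}

\subsection{Separating the orbits}

\begin{Prop}\label{prop:split}
Let $Y$ be the union of distinct periodic orbits $c_1,\ldots,c_q$ of the full $N$-shift. There is a map
$$
\Theta:(\cN_+)^q\rightarrow\cN_+
$$
whose restriction to the diagonal is homotopic to $\Psi_Y$, and whose restriction to the $i$th axis $\{*\}\times\cdots\times\cN_+\times\cdots\times\{*\}$ is homotopic to $\Psi_{c_i}$.
\end{Prop}
\begin{proof}
In a sufficiently high block presentation $\Gamma$, the orbits are presented by cycles with pairwise disjoint vertex sets $C_1,\ldots,C_q$. Let $W$ and $W_1,\ldots,W_q$ be the adjacency matrices of $\Gamma$ and of these cycles, divided by $N$.

Given $m$-simplices $(R^i_1,\ldots,R^i_m;S^i)$ with objects $V^i_j$, for $1\leq i\leq q$, we define their image under $\Theta$ as follows. Its $j$th object is a direct sum over the vertices $x$ of $\Gamma$, weighted as in the previous proof. The summand at $x$ is $V^i_j$ if $x\in C_i$, and it is $*$ if $x$ lies on none of the cycles. The $j$th morphism is block diagonal, with blocks $R^i_j$ and $\id_*$ respectively. The closing morphism has $(x,x')$-block
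$$
\begin{cases}
W_{xx'}P+(W_i)_{xx'}\bar S^i&\text{if }x,x'\in C_i\text{ for some }i,\\
W_{xx'}P&\text{otherwise.}
\end{cases}
$$
By \eqref{eq:reduced}, this is a simplicial map with values in $\cN_+$.

The restriction of $\Theta$ to the diagonal or to an axis has the following form. We have a matrix $W'\leq W$ supported on $C\times C$ for a set $C$ of vertices, and we modify $\Psi_{W,W'}(V)$ by replacing the summands outside $C$ with $*$. For the diagonal, $W'=\sum_iW_i$ and $C=\bigcup_iC_i$. For the $i$th axis, $W'=W_i$ and $C=C_i$. Denote the modified system by $\Psi'(V)$. It suffices to show that $\Psi'\simeq\Psi_{W,W'}$.

Let $\alpha:\Psi_{W,W'}(V)\rightarrow\Psi'(V)$ be the identity on the summands in $C$, and the zero morphism to $*$ on the others. This is a natural transformation in $\cP_+$. In the closing morphism of $\Psi_{W,W'}(V)$, all blocks with $x\notin C$ are multiples of $P$. So this closing morphism factors as $\alpha\beta$, where $\beta$ is given by the same formula for the blocks. The closing morphism of $\Psi'(V)$ is then $\beta\alpha$. For $0\leq s\leq1$, take the system which is $\Psi_{W,W'}(V)$ on $[0,s)$ and $\Psi'(V)$ on $[s,1)$, joined by $\alpha$ at time $s$ and by $\beta$ at time $1$. This is the required homotopy.
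\end{proof}

\subsection{Orbits of small weight}

\begin{Lem}\label{lem:small}
Let $f:S^k\rightarrow\cN_+$ be a map and $0<\eta\leq1$. There is an $\varepsilon>0$ with the following property. Let $(W,W')$ be a vertex of $\cN_\cQ$ on an object $(r,v,w)$, and put $P_W=wv$. Suppose that the entries of $P_W$ are at least $\eta$, and that those of $W-P_W$ and $W'$ have absolute value at most $\varepsilon$. Then $\Psi_{W,W'}\circ f$ is null-homotopic in $\cN_+$.
\end{Lem}
\begin{proof}
By Proposition \ref{prop:signed}, there are a triangulated disc $K$ and a simplicial map $g:K\rightarrow\cN$ whose restriction to $\partial K$ lands in $\cN_+$ and is homotopic to $f$ there. After subdividing, we may choose a grading $a:K\rightarrow\Delta^D$. Only finitely many morphisms $R$ of $\cP$ occur in $g$. Let $b\geq1$ bound the absolute values of the entries of the matrices $\bar R$. Let $0<\eta'\leq1$ be a lower bound for the entries of the corresponding matrices $P$. Choose $\delta\in\units$ with
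$$
\delta\leq\frac{\eta\eta'}{2b},
$$
and put $\varepsilon=\delta^{D+1}$.

Given $(W,W')$ as in the statement, consider the pairs
\begin{align*}
\rho&=\big(P_W+\delta(1-P_W),\ \delta\cdot1\big),\\
\omega&=\big(P_W+\delta^{-D}(W-P_W),\ \delta^{-D}W'\big).
\end{align*}
They commute, and by \eqref{eq:reduced} we have
\begin{align*}
\rho^j&=\big(P_W+\delta^j(1-P_W),\ \delta^j\cdot1\big)&&(1\leq j\leq D),\\
\rho^j\omega&=\big(P_W+\delta^{j-D}(W-P_W),\ \delta^{j-D}W'\big)&&(0\leq j\leq D).
\end{align*}
In each of these pairs, the entries of the first matrix are at least $\eta/2$, and those of the second lie in $[0,\delta]$. So they are morphisms of $\cQ$, and $(\rho,\ldots,\rho;\omega)$ is a simplex $\gamma:\Delta^D\rightarrow\cN_\cQ$. All its vertices equal $\rho^D\omega=(W,W')$.

Consider the map $(\gamma\circ a)\odot g:K\rightarrow\cN$. As $a$ is injective on simplices, every matrix that this map assigns to a simplex of $K$ has the form $(U,U')\odot R$, where $(U,U')$ is one of the pairs displayed above. By \eqref{eq:pairing}, its entries are at least $\eta\eta'/2-\delta b\geq0$. So the map takes values in $\cN_+$. Finally, $\gamma\circ a$ is homotopic to the constant map at $(W,W')$. Hence the restriction of $(\gamma\circ a)\odot g$ to $\partial K$ is homotopic in $\cN_+$ to $\Psi_{W,W'}\circ f$.
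\end{proof}

\begin{Prop}\label{prop:orbit}
Let $f:S^k\rightarrow\cN_+$ be a map and $\ell\geq1$. For all sufficiently large integers $N$ invertible in $\Lambda$, and all periodic orbits $c$ of the full $N$-shift of period at most $\ell$, the map $\Psi_c\circ f$ is null-homotopic.
\end{Prop}
\begin{proof}
Let $N\geq\ell+\ell^\ell$. Choose a set $B$ of $\ell$ letters which contains those of $c$. We construct a graph $\Gamma$ with vertex set $B^\ell$, in which each vertex has one outgoing edge for each letter. A letter $b\in B$ leads from $b_1\cdots b_\ell$ to $b_2\cdots b_\ell b$. A letter outside $B$ leads from all vertices to one fixed vertex, and we distribute these targets as evenly as possible over $B^\ell$.

The endpoint of a path of length $\ell$ depends only on its letters. So reading off the letters is a conjugacy, and $\Gamma$ is an $N$-ancilla. The orbit $c$ is presented by a simple cycle $\Gamma'$. Put $W=A_\Gamma/N$ and $W'=A_{\Gamma'}/N$. The entries of $W'$ are at most $1/N$.

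The matrix $W$ is stochastic, so we may take for $w$ the column of ones. Write $W=wu+W_B$, where the row vector $u$ accounts for the letters outside $B$ and the matrix $W_B$ for those in $B$. The entries of $W_B$ lie in $[0,1/N]$. For large $N$, those of $u$ are at least $\eta=1/(2\ell^\ell)$. The probability vector $v$ satisfies $v=vW=u+vW_B$. It follows that the entries of $P_W=wv$ are at least $\eta$, and that those of
$$
W-P_W=W_B-wvW_B
$$
have absolute value at most $1/N$. Since $\eta$ depends neither on $N$ nor on $c$, Lemma \ref{lem:small} applies as soon as $1/N\leq\varepsilon$.
\end{proof}

\subsection{Proof of Theorem B}\label{subsec:proofB}

\begin{Thm}\label{thm:contractible}
The component of $*$ in $\cN_+$ is contractible.
\end{Thm}
\begin{proof}
Let $k\geq1$ and let $f:S^k\rightarrow\cN_+$ be a map based at $*$. Its image lies in a finite simplicial subset, whose points are nilpotent of some order $L$. Choose $N$ as in Proposition \ref{prop:orbit}, with $\ell=2L$. Let $Y=c_1\cup\cdots\cup c_q$ be given by Proposition \ref{prop:cut}, and $\Theta$ by Proposition \ref{prop:split}. Then
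$$
f\simeq\Psi_Y\circ f\simeq\Theta\circ(f,\ldots,f).
$$
In $\pi_k((\cN_+)^q)$, the class of $(f,\ldots,f)$ is the product of the classes of the maps $(*,\ldots,f,\ldots,*)$. Under $\Theta$, the $i$th of these becomes homotopic to $\Psi_{c_i}\circ f$, which is null-homotopic. A based map which is freely null-homotopic represents the trivial class. Hence $\Theta\circ(f,\ldots,f)$ represents the trivial class, and so does $f$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Multiplying the closing morphism $S$ of each simplex by $\lambda$ is an automorphism of $\SSE(\Lambda_+)$ which sends $(1)$ to $(\lambda)$. We may thus take $\lambda=1$, and the result follows from Proposition \ref{prop:covering} and Theorem \ref{thm:contractible}.
\end{proof}

\section{The homology of the inert group}\label{sec:homology}

From now on, $\Lambda$ is the ring of Theorem A. Theorem B contracts families of matrices over $\Lambda_+$. We will clear the denominators in such a contraction by enlarging the alphabet, and then realise the resulting integer matrices by graphs. A graph is determined by its matrix only up to permutations of parallel edges, and this is how symmetric groups enter.

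\subsection{From matrices to graphs}

Let $\cX$ be the groupoid of shifts of finite type and conjugacies. Let $\SSE_{01}\subseteq\SSE(\Z_+)$ consist of the simplices in which all vertices and edges are given by zero-one matrices. An edge $(R;S)$ of $\SSE_{01}$ defines an elementary conjugacy between the shifts of $RS$ and $SR$, by regrouping bi-infinite paths which alternate between edges of $R$ and of $S$.

\begin{Thm}[\cite{Wag90a}, see also \cite{Epp19}]\label{thm:wagoner}
The elementary conjugacies define a map from $\SSE_{01}$ to the nerve of $\cX$. It identifies the component of a matrix $A$, up to homotopy, with the classifying space of the automorphism group of its shift.
\end{Thm}

We apply this to the $N\times N$ matrix of ones, which presents the full $N$-shift. Suppose that $N$ is invertible in $\Lambda$. An elementary conjugacy $(R;S)$ acts on dimension groups by the matrix $R$ \cite[\S7.5]{LM95}. Comparing with the covering of Proposition \ref{prop:covering}, we see that the inclusion $\SSE_{01}\rightarrow\SSE(\Lambda_+)$ induces the dimension representation $\Aut(\sigma_N)\rightarrow\units$ on fundamental groups.

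\begin{Con}\label{con:graphs}
Let $K$ be a complex and $g:K\rightarrow\SSE(\Z_+)$ a simplicial map. Let $\kappa$ be a simplex of $K$ with $g(\kappa)=(R_1,\ldots,R_m;S)$. A \emph{realisation} of $\kappa$ is a graph $E$ with $m+1$ cyclically arranged layers of vertices, given by the index sets of these matrices. Its edges go from each layer to the next, with multiplicities $R_1,\ldots,R_m,S$. For a face $\kappa'$ of $\kappa$, we obtain a realisation $E|_{\kappa'}$ by deleting layers and taking the paths through the deleted layers as edges.

Let $\cE(g)$ be the category of pairs $(\kappa,E)$. A morphism $(\kappa,E)\rightarrow(\kappa',E')$, for $\kappa'$ a face of $\kappa$, is an isomorphism $E|_{\kappa'}\simeq E'$ which is the identity on vertices. The projection from $\cE(g)$ to the poset of simplices of $K$, ordered by reverse inclusion, is cofibred in groupoids. Its fibre over $\kappa$ is connected, with automorphism group
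$$
\Sigma(\kappa)=\prod_e\Sigma_e,
$$
where $e$ runs over the entries of $R_1,\ldots,R_m,S$. So we have a natural spectral sequence
\begin{equation}\label{eq:ss}
E^2_{i,j}=H_i\big(K;\ \kappa\mapsto H_j(\Sigma(\kappa);\Z_{(p)})\big)\ \Rightarrow\ H_{i+j}(\cE(g);\Z_{(p)}).
\end{equation}

The bi-infinite paths in $E$, with positions indexed by $\Z\times\kappa$, form a shift of finite type under translation by one full turn. Passing to a face merely regroups these paths. We thus have a functor
$$
X:\cE(g)\rightarrow\cX.
$$
If $g$ lands in $\SSE_{01}$, all groups $\Sigma(\kappa)$ are trivial. Then $\cE(g)\simeq K$, and $X$ is the composite of $g$ with the map of Theorem \ref{thm:wagoner}.
\end{Con}

\begin{Con}\label{con:scaling}
Let $a:K\rightarrow\Delta^D$ be a grading, $g:K\rightarrow\SSE(\Lambda_+)$ a simplicial map and $M\geq1$ an integer. We define a simplicial map $M\cdot g$. If $g(\kappa)=(R_1,\ldots,R_m;S)$ and the vertices of $\kappa$ have grades $a_0<\cdots<a_m$, then
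$$
(M\cdot g)(\kappa)=\big(M^{a_1-a_0}R_1,\ldots,M^{a_m-a_{m-1}}R_m;\ M^{D+1+a_0-a_m}S\big).
$$
All exponents are positive. Hence $M\cdot g$ lands in $\SSE(\Z_+)$ for a suitable $M$ which is invertible in $\Lambda$.

Suppose that $g$ already lands in $\SSE(\Z_+)$. Label each edge between layers $i-1$ and $i$ of a realisation by letters in $\{1,\ldots,M\}$, one for each integer in $[a_{i-1},a_i)$, in all possible ways. Do the same for the closing edges, using $[a_m,D+1+a_0)$. This defines a functor
$$
\cE(g)\rightarrow\cE(M\cdot g).
$$
On each group $\Sigma(\kappa)$, it is a product of diagonal embeddings $\Sigma_e\rightarrow\Sigma_{eM^t}$ with $t\geq1$. Along a bi-infinite path the new labels form an arbitrary sequence indexed by $\Z$, with $D+1$ labels for each turn, whatever the simplex $\kappa$. So the functor changes $X$, up to natural isomorphism, by taking the product with the full shift on $M^{D+1}$ letters.
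\end{Con}

We need some facts on symmetric groups which are due to Nakaoka \cite{Nak60}\cite{Nak61}. The inclusion $\Sigma_e\rightarrow\Sigma_\infty$ is injective on homology, and block sum makes $H_*(\Sigma_\infty;\F_p)$ into a connected, commutative and cocommutative Hopf algebra. Further, $H_j(\Sigma_e;\Z_{(p)})$ vanishes for $0<j<2p-3$. In degree $2p-3$ it is zero if $e<p$. If $e\geq p$ it is $\Z/p$, and it is generated by a class from the subgroup of a $p$-cycle.

\begin{Lem}\label{lem:symmetric}
The colimit of the diagonal embeddings $\Sigma_e\rightarrow\Sigma_{ep}\rightarrow\Sigma_{ep^2}\rightarrow\cdots$ has trivial reduced homology with coefficients in $\Z_{(p)}$.
\end{Lem}
\begin{proof}
The colimit is locally finite, so it suffices to consider coefficients in $\F_p$. The composite $\Sigma_e\rightarrow\Sigma_{ep^t}\rightarrow\Sigma_\infty$ is conjugate to the block sum of $p^t$ copies of the inclusion. On homology it therefore gives the $p^t$th convolution power of the identity of $H_*(\Sigma_\infty;\F_p)$. This power factors through the $t$-fold Verschiebung, which divides degrees by $p^t$. So it vanishes in degrees $0<j<p^t$. By injectivity, so does the map induced by $\Sigma_e\rightarrow\Sigma_{ep^t}$. The same argument applies at every stage of the colimit.
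\end{proof}

\subsection{Vanishing}

\begin{Prop}\label{prop:vanishing}
Let $p$ be a prime and $k>0$. The group $H_k(I_\Lambda;\Z_{(p)})$ vanishes if $p$ is invertible in $\Lambda$ or if $k<2p-3$. It is annihilated by $p$ if $k=2p-3$.
\end{Prop}
\begin{proof}
Let $N=N_j$ and $x\in H_k(I(N);\Z_{(p)})$. For every integer $N'\geq1$ invertible in $\Lambda$, the product $NN'$ divides some later $N_{j'}$. So it suffices to study the image of $x$ in the homology of $I(NN')$.

By Theorem \ref{thm:wagoner}, the class $x$ comes from a connected complex $K_0$ and a simplicial map $g_0:K_0\rightarrow\SSE_{01}$ which sends $\pi_1(K_0)$ into $I(N)$. The composite $K_0\rightarrow\SSE(\Lambda_+)$ is trivial on fundamental groups. By Theorem B, it is null-homotopic. After subdividing $K_0$, we may extend it to a simplicial map $g:K\rightarrow\SSE(\Lambda_+)$ on a contractible complex $K\supseteq K_0$ with a grading $K\rightarrow\Delta^D$.

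Let $M$ be invertible in $\Lambda$ and such that $M\cdot g$ is integral, and put $N'=M^{D+1}$. Consider the maps
$$
K_0\simeq\cE(g_0)\rightarrow\cE(M\cdot g_0)\subseteq\cE(M\cdot g)\xrightarrow{X}\cX.
$$
By Construction \ref{con:scaling}, their composite is the given map $K_0\rightarrow B\Aut(\sigma_N)$, followed by the stabilisation to $B\Aut(\sigma_{NN'})$.

As $K$ is contractible, $\pi_1\cE(M\cdot g)$ is normally generated by the images of the finite groups $\Sigma(\kappa)$. As $\units$ is torsion-free, $X$ sends this fundamental group into $I(NN')$. Therefore the image of $x$ in $H_k(I(NN');\Z_{(p)})$ is the image of a class
$$
x_M\in H_k(\cE(M\cdot g);\Z_{(p)}),
$$
obtained by pushing forward from $K_0$.

Now we apply \eqref{eq:ss} to $M\cdot g$. The row $j=0$ is the homology of a point, and the rows $0<j<2p-3$ vanish. The row $j=2p-3$ is annihilated by $p$. So $x_M=0$ if $k<2p-3$, and $px_M=0$ if $k=2p-3$.

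Suppose finally that $p$ is invertible in $\Lambda$. We may then replace $M$ by $Mp^t$. Take the colimit of \eqref{eq:ss} along the functors $\cE(Mp^t\cdot g)\rightarrow\cE(Mp^{t+1}\cdot g)$. By Lemma \ref{lem:symmetric} and the K\"unneth formula, all rows with $j>0$ vanish in the colimit. Hence $x_{Mp^t}=0$ for large $t$.
\end{proof}

\subsection{The first torsion}

It remains to detect classes in degree $2p-3$. For this we use the action on periodic points.

\begin{Prop}\label{prop:torsion}
If $p$ is not invertible in $\Lambda$, then $H_{2p-3}(I_\Lambda;\Z_{(p)})$ is infinite.
\end{Prop}
\begin{proof}
For $d\geq1$, the group $I(N)$ permutes the $N^d$ points fixed by $\sigma^d$. This gives a homomorphism
$$
s_{d,N}:H_{2p-3}(I(N);\Z_{(p)})\rightarrow H_{2p-3}(\Sigma_\infty;\Z_{(p)})=\Z/p.
$$
Stabilising from $N$ to $NN'$ replaces this permutation action by $(N')^d$ copies of itself. Classes in the lowest positive degree are primitive, so $s_{d,N}$ is multiplied by $(N')^d$. As $p$ divides no $N_j$, the homomorphisms $N_j^{-d}s_{d,N_j}$ combine to a homomorphism $s_d$ on $H_{2p-3}(I_\Lambda;\Z_{(p)})$.

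Choose $N=N_j>p$ and distinct letters $b$ and $a_i$, for $i\in\Z/p$. Let $\varphi_d$ replace $a_i$ by $a_{i+1}$ wherever it is followed by $d-1$ letters $b$. This automorphism has order $p$, so it is inert. Let $y_d\in H_{2p-3}(I_\Lambda;\Z_{(p)})$ be the image of a generator of the homology of the cyclic group $\langle\varphi_d\rangle$.

For $e<d$, the automorphism $\varphi_d$ acts trivially on the points fixed by $\sigma^e$. Thus $s_e(y_d)=0$. On the points fixed by $\sigma^d$, it acts as a product of $d$ disjoint $p$-cycles. Thus $s_d(y_d)\neq0$ if $p$ does not divide $d$. The classes $y_d$ with $d$ prime to $p$ are therefore pairwise distinct.
\end{proof}

\begin{proof}[Proof of Theorem A]
The group $I_\Lambda$ is countable, so its homology groups are countable. Statements 1 and 2 now follow from Propositions \ref{prop:vanishing} and \ref{prop:torsion}. Some prime is invertible in $\Lambda$, so $I_\Lambda$ is rationally acyclic. All primes are invertible in $\Q$, so $I_\Q$ is acyclic. The assertions about $G_\Lambda$ follow from the Lyndon--Hochschild--Serre spectral sequence of the extension
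\[
1\rightarrow I_\Lambda\rightarrow G_\Lambda\rightarrow\units\rightarrow1.\qedhere
\]
\end{proof}

\end{document}
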